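\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\ZZ{\mathbf{Z}}
\def\NN{\mathbf{N}}
\def\UU{\mathsf{U}}
\def\BB{\mathcal{B}}
\def\teta{\vartheta}
\def\epsi{\varepsilon}
\newcommand{\heading}[1]{\bigskip\noindent\textbf{\Large #1}\par\nobreak\medskip}

\begin{document}
\title{On co-amenability for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct finitely presented groups $K\lhd H\lhd G$ such that $K$ is co-amenable in $G$ although $H/K$ contains every finitely presented group. This strengthens the solutions of Eymard's problem by Monod--Popa and Pestov, in whose subnormal triples neither $K$ nor $H$ is finitely generated.

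\vskip2mm\noindent
\textsc{R\'esum\'e.} Nous construisons des groupes de pr\'esentation finie $K\lhd H\lhd G$ tels que $K$ soit comoyennable dans $G$, bien que $H/K$ contienne tous les groupes de pr\'esentation finie.
\end{abstract}
\maketitle

\heading{Co-amenable subgroups}

A subgroup $K$ of a discrete group $G$ is \emph{co-amenable} when $\ell^\infty(G/K)$ carries a $G$-invariant mean. For $K$ normal, this just says that $G/K$ is amenable. Eymard~\cite{Eymard} asked whether a co-amenable subgroup of $G$ remains co-amenable in every intermediate group.

Monod--Popa~\cite[Theorem~1]{MP} and Pestov~\cite{Pestov} showed that it does not, even for triples
$$K\lhd H\lhd G.$$
In their examples, every finite subset of $H$ can be conjugated into $K$. This mechanism is unavailable when $H$ is finitely generated and normal. Accordingly, the finitely generated triples of~\cite[Remark~1]{MP} give up normality. We show that normality is compatible with finite presentation, and that a single example accommodates all finitely presented groups.

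\begin{theorem}\label{main}
There is a triple $K\lhd H\lhd G$ of \textbf{finitely presented} groups, with $G/H\cong\ZZ$, such that:

\smallskip\noindent
(i)~$K$ is co-amenable in $G$ but not in $H$.

\smallskip\noindent
(ii)~For every finitely presented group $Q$ there is a finitely presented group $H_0$ with $K\lhd H_0<H$ and $H_0/K\cong Q$.

\smallskip
Moreover, one can arrange either that $K$ is a direct factor of $H$ isomorphic to $H$, or that $K$, $H$ and $G$ are ICC.
\end{theorem}

\begin{remark}
One cannot ask for $H_0=H$ in~(ii), even if the triple may depend on $Q$. Indeed, suppose that $K\lhd H\lhd G$, that $K$ is co-amenable in $G$ and that $H$ is finitely generated. Then $H$ has F\o lner sets in $G/K$, each of which can be taken within one $H$-orbit. These orbits are Cayley graphs of the groups $H/gKg^{-1}\cong H/K$. Thus $H/K$ is not uniformly non-amenable, which rules out non-abelian free groups~\cite{ABL}.
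\end{remark}

\begin{remark}
The ambient group used in~\cite{MP} to realize $Q$ is $Q\wr\ZZ$, which is not finitely presented unless $Q=1$~\cite{Baumslag}. Point~(ii) supplies in particular the finitely presented case of~\cite[Theorem~1(ii)]{MP}, with $K$ and $G$ independent of $Q$.
\end{remark}

\begin{remark}
We do not know whether all three groups in~(i) can be of type $F_\infty$, or even admit finite classifying spaces.
\end{remark}

Theorem~\ref{main} is a consequence of the following statement.

\begin{theorem}\label{tech}
There are finitely presented groups $U,S$ and an isomorphism $(\pi,\psi)\colon U\to S\times U$ such that $S$ contains every finitely presented group and $U/N$ is amenable, where
$$N=\{u\in U : \pi\psi^n(u)=1 \text{ for all large } n\}.$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\iota=(\pi,\psi)$ and $H=U\times U$. The formula
$$\teta(u,u')=\big(\iota^{-1}(\pi(u'),u),\ \psi(u')\big)$$
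defines an automorphism of $H$. Let $G=H\rtimes\langle t\rangle$, with $t$ acting by $\teta$, and let $K=U\times\ker\pi$. Then $K\cong H$, and $K$ has a direct complement isomorphic to $S$. This gives~(ii) and the non-amenability of $H/K$.

The stabilizer of $t^{-n}K$ in $H$ is $U\times\ker(\pi\psi^n)$. Hence any weak-* cluster point of the Dirac masses at these cosets is a mean invariant under $U\times N$. The amenable group $H/(U\times N)$ has a fixed point in the convex compact set of all such means. In turn, $G/H$ fixes one of the $H$-invariant means. This proves~(i).

To obtain ICC groups, let $g\in G$ act on $F=G*\langle s\rangle$ by fixing $G$ pointwise and sending $s$ to $sg$. For $g\neq 1$ this automorphism is outer, so $F$ has trivial centralizer in $F\rtimes G$. The triple $F\rtimes K\lhd F\rtimes H\lhd F\rtimes G$ is finitely presented and has the same coset spaces as before. In each of these groups the FC-centre meets the ICC group $F$ trivially. It therefore centralizes $F$ and is trivial.
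\end{proof}

The rest of this note proves Theorem~\ref{tech}. Finitely generated groups isomorphic to a proper direct factor go back to Tyrer Jones~\cite{TJ}; the issue here is to reconcile finite presentation with the amenability of $U/N$.

Our group $S$ is a labelled variant of Brin's group $3V$~\cite{Brin}, and the maps $\pi\psi^n$ provide it with generating sets which become amenable in the limit. Compare the degenerating generating sets of Thompson's group $V$ found by Sauer--Schesler~\cite{SS}. We use local alternating groups as in Nekrashevych~\cite{Nek}. Relations are propagated by means of spare indices, as in Krsti\'c--McCool~\cite{KM} and in the finitely presented central cover of~\cite{OAI}; the latter is the closest precedent for Proposition~\ref{central}. The idea of storing a parameter along several commuting directions and synchronizing the copies appears in~\cite{BSS}.

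\heading{Projections in a group}

Let $m=24$ and $A=\mathrm{Alt}(m)$. For $J\subset\{1,\dots,m\}$, let $A(J)$ be the alternating group of $J$. Let $\Gamma$ be a finitely presented group generated by involutions, and write $\gamma^{(k)}$ for $\gamma\in\Gamma$ placed in the $k$th factor of $\Gamma^m$.

\begin{definition}
A \emph{frame} is a group $E$ generated by the images of a homomorphism $\Gamma^m\rtimes A\to E$ (omitted from the notation) and of finitely many \emph{basic} homomorphisms $p\colon A\to E$, $\sigma\mapsto\sigma_p$, such that:
\begin{itemize}
\item[(F1)] $\tau\sigma_p\tau^{-1}=(\tau\sigma\tau^{-1})_p$ for all $\sigma,\tau\in A$.
\item[(F2)] If $E_J$ is the subgroup generated by $\Gamma^J$, $A(J)$ and the $A(J)_p$ with $p$ basic, then $[E_J,E_{J'}]=1$ whenever $J\cap J'=\varnothing$.
\end{itemize}
\end{definition}

Killing $A$ kills each $A_p=[A_p,A]$ and identifies the commuting copies of $\Gamma$, so it leaves a finite abelian group. Thus the commutator subgroup $E'$ is the normal closure of $A$; it is perfect and of finite index. We denote its universal central extension by $\UU(E)$.

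Recall that universal central extensions of perfect groups are functorial, preserve direct products and finite presentability, and do not change under central quotients. Any subgroup with $H_1=H_2=0$ lifts to the universal central extension.

\emph{Assume now that $E$ has trivial centre.} Since the $E_J$ with $|J|=3$ generate $E$, we have:
\begin{equation}\label{nowhere}
\text{an element lying in all $E_J$ of a given size $|J|\leq m-3$ is trivial.}
\end{equation}

A \emph{projection} is a homomorphism $p\colon A\to E$ satisfying~(F1) and such that $A(J)_p\subset E_J$ whenever $|J|\geq5$. Examples are the basic homomorphisms, the trivial one (denoted by $0$) and $\sigma\mapsto\sigma$ (denoted by $1$). One should think of $\sigma_p$ as permuting $m$ copies of a space, but only above a subset $p$.

Disjoint $3$-cycles fit in disjoint $5$-sets. Hence $\sigma_p$ commutes with $\tau_q$ if $\sigma$ and $\tau$ have disjoint supports. It also commutes with $\gamma^{(k)}$ if $\sigma$ fixes $k$. We use the following terminology.

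\begin{itemize}
\item The projection $1-p$ is $\sigma\mapsto\sigma_p^{-1}\sigma$.
\item We write $p\perp q$ if $[A_p,A_q]=1$; then $p+q$ is $\sigma\mapsto\sigma_p\sigma_q$.
\item We write $p\leq q$ if $p\perp 1-q$, that is, if each $\tau_q$ conjugates $A_p$ as $\tau$ does; then $q-p$ is $\sigma\mapsto\sigma_p^{-1}\sigma_q$.
\item The projections $p,q$ \emph{commute} if $p=u+u'$ and $q=u+u''$ with $u,u',u''$ pairwise orthogonal. Then $u$ is determined by $[\sigma,\tau]_u=[\sigma_p,\tau_q]$, and we denote it by $pq$.
\item The projection $\gamma(p)$ is the conjugate of $p$ by $(\gamma,\dots,\gamma)$. This action of $\Gamma$ preserves all the above.
\item An element $\gamma$ is \emph{trivial on $p$} if $\gamma^{(1)}$, and hence every $\gamma^{(k)}$, centralizes $A_p$. It is \emph{supported on $p$} if it is trivial on $1-p$. We say that $\gamma=\eta$ \emph{on $p$} if $\gamma^{-1}\eta$ is trivial on $p$; this implies $\gamma(p)=\eta(p)$.
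\end{itemize}

\begin{lemma}\label{boole}
(i)~If $p\leq q$ and $q\perp r$, then $p\perp r$.

\noindent
(ii)~If $p\leq q$ and $\gamma$ is trivial on $q$, then $\gamma$ is trivial on $p$.

\noindent
(iii)~If $p,q,r$ commute pairwise, then $pq$ commutes with $r$. Thus pairwise commuting projections generate a Boolean algebra of projections.
\end{lemma}

\begin{proof}
If $p\leq q$, the $A_q$-conjugates of $(234)_p$ generate $A_p$. In~(i), the element $(567)_r$ commutes with $A_q$ and with $(234)_p$, hence with $A_p$; now conjugate by $A$. For~(ii), argue likewise with $\gamma^{(1)}$.

For~(iii), put $x=pq$, $y=pr$, $z=qr$. By~(i), $r-y$ is orthogonal to $x$ and $y$, so that $[A_x,A_r]=[A_x,A_y]$. By symmetry,
$$T:=[A_x,A_y]=[A_x,A_z]=[A_y,A_z].$$
Therefore $T$ is centralized by any projection orthogonal to one of $p,q,r$. In particular it is centralized by $1-x=(1-p)+(p-x)$, and likewise by $1-y$. So $\sigma$, $\sigma_x$ and $\sigma_y$ induce the same automorphism $\kappa(\sigma)$ of $T$, and the group of inner automorphisms of $T$ is $\kappa(A)$.

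As $A_x$ is perfect, the three subgroups lemma gives $T=[T,A_x]=[T,T]$. If $T\neq1$, it is thus a perfect central extension of $A$. By Schur's theorem it is either $A$ or the double cover of $A$, in which double transpositions lift to elements of order four. For $|J|=5$, the subgroup $[A(J)_x,A(J)_y]\subset E_J$ maps onto $A(J)$, and so contains the centre of $T$. By~\eqref{nowhere}, this centre is trivial.

We can now define a projection $u$ by letting $\sigma_u$ be the element of $T$ that induces $\kappa(\sigma)$. We have $u\leq x$ and $u\leq y$. The groups $A_{x-u}$ and $A_{y-u}$ centralize $T$ and commute modulo $T$, hence they commute. Therefore $x-u$ is orthogonal to $r-u=(y-u)+(r-y)$, as required. The last assertion follows by induction, since commuting is preserved under complements.
\end{proof}

We shall use this lemma without further mention.

The operations on projections are given by words, and each of the relations just defined is expressed by finitely many equations between words. (For $pq$, the condition $A(J)_{pq}\subset E_J$ is automatic from the commutator formula.) Consider a finite list of such relations, called \emph{axioms}, between expressions in the basic projections. We assume that each expression is defined by virtue of the preceding axioms. A \emph{model} is a frame with trivial centre that satisfies the axioms.

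\begin{proposition}\label{fp}
There is a universal model $E$, of which every model is a quotient, and $\UU(E)$ is finitely presented.
\end{proposition}

\begin{proof}
The conditions (F1), (F2) and the equations expressing the axioms define a finitely presented frame $\widehat E$. Let $E$ be its quotient by the hypercentre, that is, its largest quotient with trivial centre. The perfect group $\widehat E'$ has finite index and is thus finitely presented. By Gr\"un's lemma its hypercentre is its centre. Hence $\UU(E)=\UU(\widehat E)$.
\end{proof}

\begin{proposition}\label{split}
Let $e$ be a $\Gamma$-invariant projection commuting with all basic projections. Let $E^1$ and $E^0$ be the largest quotients of $E$ with trivial centre in which $e=1$ and $e=0$ respectively. Then the natural map $\UU(E)\to\UU(E^1)\times\UU(E^0)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $M_1$ be generated by the $\Gamma^m$-conjugates of all $A_p$ with $p\leq e$. Define $M_0$ likewise from $1-e$. We claim that $[M_1,M_0]=1$.

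It suffices to see that $d(123)_pd^{-1}$ commutes with $(i,m-1,m)_q$ for $p\leq e$, $q\leq1-e$, $d\in\Gamma^{\{1,2,3\}}$ and $i\leq m-2$. For $i>3$ the supports are disjoint. For $i\leq3$, we replace $p$ by a translate so as to make the $i$th entry of $d$ trivial. Then both $d$ and $(123)_p$ commute with $(i,m-1,m)_q$, proving the claim.

The product $M_1M_0$ contains $A$ and every basic $A_p$. So $M_1$ and $M_0$ are normal and their product is $E'$. They are the normal closures of $A_e$ and $A_{1-e}$, since $A_p=[A_p,A_e]$ for $p\leq e$. The map $E'\to E'/M_0\times E'/M_1$ is onto with central kernel. By Gr\"un's lemma, so are $E'/M_0\to(E^1)'$ and $E'/M_1\to(E^0)'$.
\end{proof}

\heading{A presentation that reproduces itself}

There is a finitely presented acyclic group containing every finitely presented group~\cite{BDM}. Let $\Lambda$ be the free product of two copies of it, so that $\Lambda$ has moreover trivial centre. Choose a finite connected simplicial $2$-complex $\Delta$ with $\pi_1\Delta=\Lambda$. After barycentric subdivision, every cycle of three edges bounds a triangle. Let $V$ be the vertex set, and label the edges by $\ZZ/M$.

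A \emph{wire} in \emph{direction} $i$ is a pair $w=(i,c)$ with $i\in\{1,2,3\}$ and $c\in\ZZ/M$. We put $w+1=(i,c+1)$. Let $\Gamma_i$ be the free product of the groups of order two generated by $\rho_w,s_w,a_w$ for $w$ in direction $i$, and set $t_w=s_w\rho_w$. Let $\Gamma$ be obtained from $\Gamma_1\times\Gamma_2\times\Gamma_3$ by adjoining involutions $\lambda_{(i,c)}$ commuting with $\Gamma_j$ for $j\neq i$.

From now on, $w$ and $w'$ denote wires in distinct directions. The basic projections are $P_w$, $h_{ww'}=h_{w'w}$ and $z_v$ for $v\in V$. Informally, each wire carries a height $y_w\in\NN$, and $h_{ww'}$ is the condition $y_w+y_{w'}\geq n$ for an unspecified integer $n$. The first two axioms are:

\begin{itemize}
\item[(A1)] In each direction, the $P_w$ and $\rho_w(P_w)$ are pairwise orthogonal with sum~$1$. We have $t_w(P_w)\leq P_w$. Setting
$$\delta_w=P_w-t_w(P_w),\qquad h_w=a_w(\delta_{w+1}),$$
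we have $h_w\leq P_w$. The elements $\rho_w$, $s_w$, $a_w$ are supported respectively on $P_w+\rho_w(P_w)$, on $\rho_w(P_w)+t_w(P_w)$ and on $\delta_{w+1}+h_w$.

\item[(A2)] Call a projection \emph{$i$-constant} if it is fixed by $\Gamma_i$ and commutes with all $P_{(i,c)}$. Then $P_w$ and $h_{ww'}$ are $i$-constant for each direction $i$ not occurring in their subscript. The $z_v$ are $i$-constant for all $i$, and are pairwise orthogonal with sum~$1$.
\end{itemize}

Let $\BB_i$ be the smallest set containing the $P_{(i,c)}$ which is stable under $\Gamma_i$, complements and products of commuting pairs. An $i$-constant projection commutes with all of $\BB_i$. The $i$-constant projections are stable under complements, products of commuting pairs and $\Gamma_j$ for $j\neq i$; in particular they include $\BB_j$. The remaining axioms thus make sense.

\begin{itemize}
\item[(A3)] We have $h_wP_{w'}\leq h_{ww'}\leq P_wP_{w'}$. The projection $h_{ww'}$ commutes with $\delta_w$, and $\delta_wh_{ww'}=\delta_wh_{w'}$. The projection
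$$g_{ww'}=t_w^{-1}\big((1-\delta_w)h_{ww'}\big)$$
is equal to $g_{w'w}$.

\item[(A4)] Let $w=(i,c)$, where $c$ has endpoints $v,v'$. Then $\lambda_w$ fixes all $P_{w'}$, sends $\delta_wz_v$ to $\delta_wz_{v'}$, and is supported on $\delta_w(z_v+z_{v'})$. For $j\neq i$ we have $\lambda_{(i,c)}=\lambda_{(j,c)}$ on $\delta_{(i,c)}\delta_{(j,c)}$. If $c_1,c_2,c_3$ is a closed edge path based at $v$, then $\lambda_{(3,c_3)}\lambda_{(2,c_2)}\lambda_{(1,c_1)}$ is trivial on $\delta_{(1,c_1)}\delta_{(2,c_2)}\delta_{(3,c_3)}z_v$.
\end{itemize}

We first isolate the condition ``$n=0$''.

\begin{proposition}\label{zero}
In any model there is a $\Gamma$-invariant projection $e$, given by a fixed expression, which commutes with all basic projections. We have $e=1$ if and only if $h_w=P_w$ for all $w$. We have $e=0$ if and only if $h_w\perp\delta_w$ for all $w$.
\end{proposition}

\begin{proof}
We begin by showing that $\delta_w$ commutes with $h_w$. Fix a direction $j$ other than that of $w$. Consider the set of those $b\in\BB_j$ for which $b\delta_w$ commutes with $bh_w$. It is stable under $\Gamma_j$ and under orthogonal sums.

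Let $w'$ have direction $j$. The set contains $\delta_{w'}$, since $\delta_{w'}h_w=\delta_{w'}h_{ww'}$ and $\delta_w,\delta_{w'},h_{ww'}$ commute pairwise. Hence it contains $h_{w'}=a_{w'}(\delta_{w'+1})$. It also contains $b=P_{w'}-h_{w'}$, because (A3) gives $bh_w\leq h_{ww'}$ and $b\delta_w\leq1-h_{ww'}$. So it contains all $P_{w'}$ and $\rho_{w'}(P_{w'})$, and finally $1$, as required.

Put $\epsi_w=\delta_wh_w$. By~(A3) we have $\epsi_w\delta_{w'}=\delta_w\delta_{w'}h_{ww'}$ and $\epsi_wP_{w'}\leq\delta_wh_{ww'}\leq h_{w'}$. Therefore
$$\epsi_w\delta_{w'}=\delta_w\epsi_{w'},\qquad \epsi_wP_{w'}=\epsi_wh_{w'}.$$
Let $f_w=a_w(\epsi_{w+1})\leq h_w$. Translating these identities gives $f_wh_{w'}=h_wf_{w'}$ and $f_wP_{w'}=f_wh_{w'}$. Hence
$$f_wP_{w'}=P_wf_{w'}.$$
Define $e_i\in\BB_i$ as the sum of $f_w+\rho_w(f_w)$ over the wires in direction $i$. Apply $1$, $\rho_w$, $\rho_{w'}$ and $\rho_w\rho_{w'}$ to the last identity, and sum over $w,w'$ in directions $i,j$. This yields $e_i=e_j$.

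The common value $e$ lies in all three $\BB_i$. So it is fixed by each $\Gamma_i$, and also by $\lambda_{(i,c)}$, which fixes $\BB_j$ pointwise for $j\neq i$. It commutes with every basic projection, because each of them is $i$-constant for some $i$.

Finally, $e=0$ means that all $\epsi_w$ vanish. If $e=1$, then $P_w=f_w\leq h_w$. Conversely, if $h_w=P_w$ for all $w$, then $\epsi_w=\delta_w$ and $f_w=P_w$.
\end{proof}

Next we pass from $n$ to $n+1$. The \emph{shift} of a model is the same group, with $a_w$ and $h_{ww'}$ replaced by
$$a_w^+=t_wa_wt_w^{-1},\qquad h^+_{ww'}=\delta_w\,t_{w'}(h_{w'})+t_w(h_{ww'}).$$
The first substitution is an automorphism of $\Gamma$. Since $t_w$ fixes $\delta_{w+1}$, it replaces $h_w$ by $h_w^+=t_w(h_w)$.

\begin{proposition}\label{shift}
The shift is a bijection from models to models with $e=0$. Its inverse is also given by a substitution.
\end{proposition}

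\begin{proof}
Expanding $h_{ww'}=\delta_{w'}h_w+t_{w'}(g_{ww'})$ gives
$$h^+_{ww'}=\delta_wh^+_{w'}+\delta_{w'}h^+_w+t_wt_{w'}(g_{ww'}),$$
which is symmetric in $w,w'$. Axioms (A1), (A2) and (A4) are plainly preserved. The definition of $h^+_{ww'}$ shows that
$$h_w^+P_{w'}\leq t_w(h_{ww'})\leq h^+_{ww'}\leq P_wP_{w'},\qquad \delta_wh^+_{ww'}=\delta_wh^+_{w'},\qquad g^+_{ww'}=h_{ww'}.$$
So (A3) holds, and moreover $h_w^+\perp\delta_w$.

Conversely, assume that $h_w\perp\delta_w$ for all $w$. Set $a_w^-=t_w^{-1}a_wt_w$ and $h^-_{ww'}=g_{ww'}$. Then $h_w^-=t_w^{-1}(h_w)\leq P_w$, and again only (A3) needs checking. Its inequalities follow by applying $t_w^{-1}$ to
$$h_wP_{w'}\leq(1-\delta_w)h_{ww'}\leq t_w(P_w)P_{w'}.$$
Next, $t_{w'}$ fixes $\delta_w$, and $t_{w'}(g_{ww'})=(1-\delta_{w'})h_{ww'}$ commutes with $\delta_w$, with product $\delta_wh_{w'}$. So $g_{ww'}$ commutes with $\delta_w$ and $\delta_wg_{ww'}=\delta_wh^-_{w'}$. Finally,
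$$g^-_{ww'}=t_w^{-1}t_{w'}^{-1}\big((1-\delta_w)(1-\delta_{w'})h_{ww'}\big)$$
is symmetric.

The two substitutions are mutually inverse. They consequently leave unchanged each $E_J$ with $|J|\geq5$. In particular the new data do form frames, with the same projections as before.
\end{proof}

Let now $E$ be the universal model. Then $E^0$ is universal among models with $e=0$, so that Proposition~\ref{shift} gives $E^0\cong E$. The composite $\psi\colon E\to E^0\cong E$ sends each generator to its shift. Put
$$U=\UU(E),\qquad S=\UU(E^1).$$
Propositions~\ref{fp} and~\ref{split} show that $U$ and $S$ are finitely presented, and provide the isomorphism $(\pi,\psi)\colon U\to S\times U$. It remains to identify $S$ and to prove that $U/N$ is amenable.

\heading{The direct factor}

Let $Y=\ZZ/M\times\{\pm\}\times\{0,1\}^{\NN}$. For $w=(i,c)$, the generators of $\Gamma_i$ act on the $i$th factor of $Y^3$ by the following exchanges, and trivially elsewhere:
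\begin{gather*}
\rho_w\colon (c,+,\xi)\leftrightarrow(c,-,\xi),\qquad s_w\colon (c,-,\xi)\leftrightarrow(c,+,1\xi),\\
a_w\colon (c,+,\xi)\leftrightarrow(c+1,+,0\xi).
\end{gather*}
Let $P_w$ be the cylinder $(c,+,*)$ in that factor, so that $\delta_w=(c,+,0*)$.

Let $\widetilde V$ be the vertex set of the universal cover of $\Delta$, and put $X=Y^3\times V$, $\widetilde X=Y^3\times\widetilde V$. Above $\delta_w$, we let $\lambda_w$ exchange the endpoints of each lift of the edge $c$; elsewhere it acts trivially. Thus $\Gamma$ acts on $\widetilde X$, commuting with $\Lambda$.

For $O\subset X$ clopen and $\sigma\in A$, let $\sigma_O$ act on $\widetilde X\times\{1,\dots,m\}$ by $\sigma$ above $O$ and trivially elsewhere. Taking $z_v=Y^3\times\{v\}$ and $h_{ww'}=P_w\cap P_{w'}$, we obtain a frame $\overline E$ of homeomorphisms. It contains every $\sigma_O$, since the translates of the $P_w$ and $z_v$ generate the algebra of clopen sets.

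A \emph{cylinder} is a set $C=(c,\pm,\alpha*)\subset Y$, with $\alpha$ a finite word. A \emph{box} is a product $B=C_1\times C_2\times C_3$ of cylinders. A \emph{representative} of the edge $c$ on $B$, in direction $i$, is an element
$$\gamma\lambda_{(i,c)}\gamma^{-1}\qquad\text{with }\gamma\in\Gamma_i\text{ and }C_i\subset\gamma(\delta_{(i,c)}).$$
Representatives exist in each direction, since the $\rho_w$ and $a_w$ can move any cylinder into $\delta_{(i,c)}$. Multiplying representatives along a loop at $v$, we obtain an element of $\Gamma$ that acts above $O=B\times\{v\}$ as the monodromy of the loop.

\begin{lemma}\label{concrete}
The frame $\overline E$ is a model with $e=1$, and $\overline E{}'$ contains a copy of $\Lambda$.
\end{lemma}

\begin{proof}
A central element preserves the support of every $\sigma_O$, so it acts trivially on $X\times\{1,\dots,m\}$. On each fibre it commutes with $\Lambda$ and with all monodromies. It is therefore trivial, as $\Lambda$ has trivial centre. The axioms and $h_w=P_w$ hold by inspection.

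If $\gamma$ acts above $O=B\times\{v\}$ by a monodromy $\ell$, then $[\gamma^{(1)},(123)_O]$ acts by $\ell$ above $O\times\{1\}$, by $\ell^{-1}$ above $O\times\{2\}$ and trivially elsewhere. Take commutators with the analogous elements for the indices $1,3$. Since $\Lambda$ is perfect, they generate a copy of $\Lambda$ acting above $O\times\{1\}$.
\end{proof}

We thus have an epimorphism $E^1\to\overline E$. The next lemma says that the axioms capture the action on $\widetilde X$ completely once $e=1$.

\begin{lemma}\label{complete}
There is a $\Gamma$-equivariant Boolean homomorphism $O\mapsto[O]$ from the clopen subsets of $X$ to the projections of $E^1$, compatible with the basic projections. If $\gamma$ fixes pointwise the preimage of $O$ in $\widetilde X$, then $\gamma$ is trivial on $[O]$.
\end{lemma}

\begin{proof}
First fix a direction $i$ and drop it from the subscripts. The \emph{type} of a cylinder $(c,\pm,\alpha*)$ is $c$ minus the number of zeros in $\alpha$. Define $\gamma_C\in\Gamma_i$ by
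$$\gamma_{(c,+,*)}=1,\qquad\gamma_{(c,-,*)}=\rho_c,\qquad \gamma_{C1}=\gamma_Ct_d,\qquad\gamma_{C0}=\gamma_Ca_{d-1},$$
where $d$ is the type of $C$ and $C0,C1$ are its halves. Set $[C]=\gamma_C(P_d)$. In $E^1$ we have $P_d=t_d(P_d)+a_{d-1}(P_{d-1})$. Hence $[C]=[C0]+[C1]$, and we obtain a Boolean homomorphism.

Given $\gamma\in\Gamma_i$, we claim that for all small enough $C$, the set $\gamma C$ is a cylinder of the same type $d$ and
\begin{equation}\label{chart}
\gamma\gamma_C=\gamma_{\gamma C}\quad\text{on }P_d.
\end{equation}
For a generator, this holds by definition on the two cylinders that it exchanges, and by~(A1) on cylinders disjoint from them. The property passes to subcylinders and to products, whence the claim.

Now set $[B]=[C_1][C_2][C_3]$ and $[B\times\{v\}]=[B]z_v$. This defines $O\mapsto[O]$, equivariantly for $\Gamma_1\times\Gamma_2\times\Gamma_3$. Note that $h_{ww'}=P_wP_{w'}$ in $E^1$ by~(A3).

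Conjugating~(A4) shows that two representatives of $c=\{v,v'\}$ on $B$ agree on $[B]$ if their directions differ. Hence they all agree on $[B]$. A representative in direction $i$ fixes $[C_j]$ for $j\neq i$. So the common image of $[B]z_v$ lies below all three $[C_j]$, and also below $z_{v'}$. Being involutions, the representatives therefore exchange $[B]z_v$ and $[B]z_{v'}$. They are trivial on the other $z_{v''}$.

By the last part of~(A4), a product of representatives around a triangle based at $v$ is trivial on $[B]z_v$. The same then holds for any null-homotopic edge loop at $v$.

Any $\gamma\in\Gamma$ can be written $\eta\mu_r\cdots\mu_1$, where $\eta\in\Gamma_1\times\Gamma_2\times\Gamma_3$ and each $\mu_k$ is a $\Gamma_i$-conjugate of some $\lambda_{(i,c)}$. For a small box $B$, each $\mu_k$ is either a representative on $B$, or trivial both on $[B]$ and above $B$. Equivariance follows.

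Suppose finally that $\gamma$ acts trivially above $B\times\{v\}$. Then $\eta$ fixes $B$, and so is trivial on $[B]$ by~\eqref{chart}. Moreover the $\mu_k$ trace out a null-homotopic loop at $v$. Thus $\gamma$ is trivial on $[B]z_v$.
\end{proof}

\begin{proposition}\label{central}
The kernel of $E^1\to\overline E$ centralizes $(E^1)'$. Hence $S=\UU(\overline E)$, and $S$ contains every finitely presented group.
\end{proposition}

\begin{proof}
We write $\sigma_O$ for $\sigma_{[O]}\in E^1$; it maps to the element of $\overline E$ with the same name.

We first show that the map is injective on $E^1_J$ when $|J|\leq m-3$. Choose distinct $k,l\notin J$. For $i\neq k,l$, put
$$x(i,\gamma)=\gamma^{(i)}(i\,k\,l)_O\,(\gamma^{(i)})^{-1}=d^{-1}(i\,k\,l)_{\gamma O}\,d,\qquad\text{where } d=\gamma^{(k)}\gamma^{(l)}.$$
For $j\in J$, conjugation by $\eta^{(j)}$ sends $x(i,\gamma)$ to $x(i,\eta\gamma)$ if $j=i$, and fixes it otherwise. For $\sigma\in A(J)$, the element $\sigma_{O'}$ commutes with $d$. So it sends $x(i,\gamma)$ to $x(\sigma i,\gamma)$ if $\gamma O\subset O'$, and fixes it if $\gamma O\cap O'=\varnothing$.

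Therefore, given $g\in E^1_J$, for all small enough $O$ we have $g\,x(i,1)\,g^{-1}=x(i',\gamma)$, where $g$ acts above $O\times\{i\}$ by $(\tilde x,i)\mapsto(\gamma\tilde x,i')$. If $g$ is in the kernel, then $i'=i$, and $\gamma$ is trivial on $[O]$ by Lemma~\ref{complete}. So $g$ commutes with all these $(i\,k\,l)_O$, and hence with $A$. It thus lies in $E^1_{\sigma J}$ for every $\sigma\in A$, and $g=1$ by~\eqref{nowhere}.

Now let $g=g_r\cdots g_1$ be any element of the kernel, where each $g_k$ lies in some $E^1_J$ with $|J|=3$. Take $O$ small, and let $\bar x_k\in\overline E$ be the conjugate of $(123)_O$ by $g_k\cdots g_1$. It permutes cyclically the parts above three disjoint sets $\gamma_jO\times\{i_j\}$, identified by means of the $\gamma_j$.

Choose six further indices $k_j,l_j$ for $j=1,2,3$. Then $\bar x_k$ is the conjugate of $(k_1k_2k_3)_O$ by
$$\prod_{j=1}^3\gamma_j^{(i_j)}(k_j\,i_j\,l_j)_O\,(\gamma_j^{(i_j)})^{-1}.$$
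So $\bar x_k$ has a lift $x_k$ in some $E^1_J$ with $|J|\leq9$. We can take $x_0=x_r=(123)_O$. The element $g_kx_{k-1}g_k^{-1}x_k^{-1}$ lies in the kernel and involves at most $21=m-3$ indices, so it is trivial. It follows that $g$ commutes with $(123)_O$ for all small $O$, and hence with $(123)$. Being normal, the kernel centralizes the normal closure $(E^1)'$ of $(123)$.

Finally, the acyclic subgroup $\Lambda<\overline E{}'$ of Lemma~\ref{concrete} lifts to $\UU(\overline E)$.
\end{proof}

\heading{Amenability in the limit}

Call a permutation of $\ZZ^d$ \emph{polyhedral} if it is a translation on each piece of a finite partition defined by finitely many affine inequalities with integer coefficients. The following is a variant of the rank filtration used by Bieri--Sach~\cite{BS}.

\begin{lemma}\label{poly}
The group of polyhedral permutations of $\ZZ^d$ is amenable.
\end{lemma}

\begin{proof}
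Let $W$ be a finitely generated subgroup. Let $\ell_1,\dots,\ell_r$ be the coordinates together with the linear forms needed to define its generators and their inverses. Embed $\ZZ^d$ in $(\ZZ\cup\{\pm\infty\})^r$ by these forms, and let $D$ be the closure. Translations extend to $D$. For $g\in W$, the map $x\mapsto gx-x$ extends to a continuous map $b_g\colon D\to\ZZ^d$. Thus $W$ acts on $D$, with cocycle $b$.

Let $D_k$ be the closed invariant set of points with at most $k$ finite coordinates. Let $W_k\lhd W$ consist of those $g$ for which $b_g$ vanishes on $D_k$. Then $W_{-1}=W$ and $W_r=1$.

The points of $D_k\setminus D_{k-1}$ are isolated in $D_k$. By compactness, $b_g|_{D_k}$ has finite support for $g\in W_{k-1}$. Hence $W_{k-1}/W_k$ embeds in the semidirect product of $\bigoplus_{D_k}\ZZ^d$ with the finitary symmetric group of $D_k$, which is amenable.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{tech}]
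Let $\pi_n\colon E\to\overline E$ be $\psi^n$ followed by the natural map. The group $U/N$ embeds in $\prod_nS\big/\bigoplus_nS$, and $S\to\overline E$ has central kernel. It therefore suffices to prove that the image of $E$ in $\prod_n\overline E\big/\bigoplus_n\overline E$ under $(\pi_n)$ is amenable.

Define the \emph{height} of $(c,\pm,\xi)\in Y$ as the number of initial ones of $\xi$. By induction on $n$, the shift formulas show that under $\pi_n$:
\begin{itemize}
\item $a_w$ is the exchange $(c,+,1^n\xi)\leftrightarrow(c+1,+,0\xi)$;
\item $h_{ww'}$ is the part of $P_w\cap P_{w'}$ where the two heights add up to at least $n$.
\end{itemize}
The other generators do not depend on $n$.

We imitate this action on a countable set, treating heights near $0$ and heights near $n$ as unrelated. Let $Z$ be the disjoint union, over $c\in\ZZ/M$, of the sets
$$L_c=\{c\}\times\{\pm\}\times\NN\times\NN,\qquad R_c=\{c\}\times\{\pm\}\times\ZZ.$$
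For $w=(i,c)$, the generators act on the $i$th factor of $Z^3$ as follows:
\begin{itemize}
\item $\rho_w$ changes the sign on $L_c\cup R_c$;
\item $s_w$ exchanges $(c,-,y,k)\leftrightarrow(c,+,y+1,k)$ and $(c,-,k)\leftrightarrow(c,+,k+1)$;
\item $a_w$ exchanges $(c,+,k)\leftrightarrow(c+1,+,0,k)$ for $k\geq0$.
\end{itemize}
Consider
$$\Omega=\NN\times Z^3\times\widetilde V\times\{1,\dots,m\},$$
whose first coordinate $n$ will never move. Give height $y$ to $(c,\pm,y,k)$ and height $n+k$ to $(c,\pm,k)$. Let $P_w$ be the part of $L_c\cup R_c$ with sign $+$, and let $\delta_w=\{(c,+,0,k):k\in\NN\}$. Define $\lambda_w$, $z_v$ and $h_{ww'}$ by the same rules as before. In this way every word in the generators of $E$ acts on $\Omega$.

\smallskip
\emph{The resulting permutation group is amenable.} The sets $Z_c=L_c\cup R_{c-1}$ are invariant. Above $Z_{c_1}\times Z_{c_2}\times Z_{c_3}$, the $\widetilde V$-coordinate moves only along lifts of $c_1,c_2,c_3$. Every loop in the union of three edges is null-homotopic in $\Delta$. So the group does not change if we replace $\widetilde V$ by the finite set $V$. Encoding all finite labels by integers, we then identify $\Omega$ with a subset of some $\ZZ^d$. The generators, extended by the identity, are polyhedral, and Lemma~\ref{poly} applies.

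\smallskip
\emph{A word of length less than $n/2$ which is trivial on $\Omega$ is killed by $\pi_n$.} Associate cylinders of $Y$ to points of $Z$ by
$$(c,\pm,y,k)\mapsto(c,\pm,1^y01^k0*),\qquad (c,\pm,k)\mapsto(c,\pm,1^{n+k}0*)\quad(k\geq-n).$$
Call a point of $L_c$ \emph{good} if $y<n$, and a point of $R_c$ \emph{good} if $k>-n$. Above the box associated to three good points, each generator acts under $\pi_n$ exactly as prescribed by its action on $\Omega$, by replacing prefixes.

Start from points of the $L_c$ with $y\leq n/2$, or of the $R_c$ with $k\geq-n/2$. At each step a point either stays in its $L_c$ or $R_c$ and changes height by at most one, or moves to some $L_c$ with $y=0$, or moves to some $R_c$ with $k\geq0$. Hence all points remain good while the word is read. The word thus acts trivially above the associated boxes. Their union is dense in $Y^3$, which proves the assertion.

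\smallskip
The image of $E$ in $\prod_n\overline E\big/\bigoplus_n\overline E$ is therefore a quotient of an amenable group.
\end{proof}

\end{document}
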